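\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\begin{document}
\title[The Crofoot--Sarason conjecture]{A short proof of the
Crofoot--Sarason conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C10; 30C15, 37F10}
\begin{abstract}
Geyer proved that in every degree $n>1$ some polynomial has $n-1$
distinct critical points, each of which it maps to its complex
conjugate. It follows that the Khavinson--\'Swi\k{a}tek bound $3n-2$
for the number of zeros of $z-\overline{p(z)}$ is attained. We give a
short, self-contained proof of Geyer's theorem whose main tools are
Montel's theorem and the lifting property of covering maps. The same
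argument produces polynomials with real coefficients.
\end{abstract}
\maketitle

\section{Introduction and Results}
Khavinson and \'Swi\k{a}tek \cite{KS} showed that if $p$ is a
polynomial of degree $n>1$, then the equation $\overline{p(z)}=z$ has
at most $3n-2$ solutions. Crofoot and Sarason conjectured the existence
of polynomials that would attain this bound \cite[Conj.~1]{KS}. After
Bshouty and Lyzzaik \cite{BL} had found examples in degrees $4$, $5$,
$6$ and $8$, the conjecture was proved by Geyer \cite{Ge}. The purpose
of this note is to give an elementary proof of his result.

\begin{theorem}\label{MainThm}
Let $n>1$. Some polynomial $p$ of degree $n$ has $n-1$ distinct
critical points $z_1,\ldots,z_{n-1}$, all of which satisfy
$\overline{p(z_j)}=z_j$.
\end{theorem}

\begin{corollary}\label{MainCor}
In each degree $n>1$ there is a polynomial $p$ for which the equation
$\overline{p(z)}=z$ has exactly $3n-2$ solutions.
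\end{corollary}

Geyer's proof rests on Thurston's characterization of rational maps
\cite{DH}, together with the Berstein--Levy theorem
\cite[Cor.~5.13]{BFH}, which excludes obstructions. Lee and Makarov
\cite{LM} gave a second proof. They construct univalent polynomials
with the maximal number of cusps and double points, perturb the
associated Schwarz reflections, and apply quasiconformal surgery. The
polynomials in Theorem \ref{MainThm} were later classified by Lazebnik,
Makarov and Mukherjee \cite{LMM}, by means of Poirier's realization
theorem for Hubbard trees; see also \cite{GH}.

The proof below needs no Teichm\"uller theory, no quasiconformal maps
and no iteration. Let $F$ be the map that sends the critical points of
a normalized polynomial to its critical values. We have to solve
$F(z)=\overline z$ with the coordinates of $z$ distinct. We consider
holomorphic discs that pass through both $\overline{F(z)}$ and $z$ for
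some $z$, and minimize the distance between the two parameter values.
Lifting a disc by $F$ leaves room to decrease this distance, so the
minimum is zero.

The geometric ideas in the proof are not new, and we record their
sources. The map $F$ was studied by Beardon, Carne and Ng \cite{BCN}.
It is also the homogeneous form of one of Koch's maps on moduli space
\cite{Ko}, and the facts in Claim \ref{Basic} are essentially contained
in the proof of \cite[Prop.~3.2]{BEKP}, where a post-critically finite
polynomial is given in advance. We prove them directly. Lifting by $F$
is Thurston's pullback operation in coordinates. The extremal problem is
modeled on the Lempert function \cite{Le}, and the perturbation in Claim
\ref{Improve} is a variant of the device of Earle and Hamilton
\cite{EH}. What we add is the observation that these ingredients,
applied on one explicit compact set, already give existence.

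Geyer's construction yields real polynomials. A symmetric choice of
discs does the same here, as we show in Section \ref{RealSec}.

\begin{theorem}\label{RealThm}
The polynomial in Theorem \ref{MainThm} may be taken to have real
coefficients.
\end{theorem}

{\sc Remark.} Our subject is existence only. We do not reprove the
enumeration in \cite{Ge} or the classification in \cite{LMM}.

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}
Put $m=n-1$. For $z=(z_1,\ldots,z_m)\in\C^m$ define
\[
p_z(w)=-\int_0^w\prod_{k=1}^m(\zeta-z_k)\,d\zeta,
\qquad
F(z)=\bigl(p_z(z_1),\ldots,p_z(z_m)\bigr).
\]
(The minus sign matters only in Section \ref{RealSec}.) Thus $p_z$ has
degree $n$ and critical points $z_1,\ldots,z_m$, and $F:\C^m\to\C^m$ is
a homogeneous polynomial map of degree $n$. With the convention $z_0=0$,
let
\[
|z|=\max_j|z_j|,\qquad
\delta(z)=\min_{0\le i<j\le m}|z_i-z_j|,\qquad
\Omega=\{z:\delta(z)>0\}.
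\]
The set $\Omega$ is the complement of finitely many complex hyperplanes,
so it is open, dense and connected. Conjugation of vectors is taken
coordinatewise. It suffices to find $z\in\Omega$ with
$F(z)=\overline z$, for then $p=p_z$ is the required polynomial.

\begin{claim}\label{Basic}
The map $F$ has the following properties.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $|F(z)|\ge c|z|^n$ for all $z$.
\item[(b)] $\delta(F(z))\le(2|z|)^{n-2}\,\delta(z)^2$ for all $z$.
\item[(c)] The derivative $DF(z)$ is invertible for $z\in\Omega$.
\end{enumerate}
\end{claim}

{\sc Proof.} (a) By homogeneity it is enough to show that $F(z)=0$
implies $z=0$. If $F(z)=0$ and $p_z$ has $k$ distinct critical points,
then these are zeros of $p_z$ of total multiplicity $n-1+k$. Hence
$k=1$ and $p_z(w)=-(w-z_1)^n/n$. Since $p_z(0)=0$, we get $z=0$.

(b) Choose $i<j$ with $|z_i-z_j|=\delta(z)$. On the segment $[z_i,z_j]$
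the factor $\zeta-z_j$ of $p_z'(\zeta)$ has modulus at most $\delta(z)$,
and each of the other $n-2$ factors has modulus at most $2|z|$.
Integrate along this segment and use
$\delta(F(z))\le|p_z(z_j)-p_z(z_i)|$.

(c) Suppose that $DF(z)v=0$, and let
$q=\frac{d}{ds}\,p_{z+sv}\big|_{s=0}$. This polynomial has degree less
than $n$, and $q(0)=0$. Since $p_z'(z_j)=0$, the chain rule gives
$q(z_j)=(DF(z)v)_j=0$ for $1\le j\le m$. So $q$ has $n$ distinct zeros
and vanishes identically. But
$q'(z_j)=v_j\prod_{1\le k\le m,\,k\ne j}(z_j-z_k)$, so $v=0$. \qed

\medskip
By (a) the map $F$ is proper, and by (b) we have
$F^{-1}(\Omega)\subset\Omega$. By (c) the set $F(\Omega)$ is open, so it
meets $\Omega$. Thus $F:F^{-1}(\Omega)\to\Omega$ is a proper local
biholomorphism of a non-empty set, and hence a \emph{covering map}.

Fix $b\in F^{-1}(\Omega)$ and join $\overline{F(b)}$ to $b$ by a path in
$\Omega$. By Weierstrass approximation we may take the path to be the
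restriction to $[0,1]$ of a polynomial map $\phi_0:\C\to\C^m$, with
$\phi_0(0)=\overline{F(b)}$ and $\phi_0(1)=b$. Let $D\subset\C$ be the
open $\eta$-neighborhood of $[0,1]$, with $\eta$ so small that $\phi_0$
maps the closure of $D$ into $\Omega$. The domain $D$ is bounded, convex
and symmetric in $\R$. Choose first $R$ large and then $\epsilon>0$
small, so that $cR^{n-1}>1$ and $(2R)^{n-2}\epsilon<1$, and so that the
compact set
\[
K=\{z\in\C^m: |z|\le R,\ \delta(z)\ge\epsilon\}\subset\Omega
\]
contains $\phi_0(D)$. Note that $K$ is invariant under conjugation.

\begin{claim}\label{Inside}
The set $F^{-1}(K)$ is a compact subset of the interior of $K$.
\end{claim}

{\sc Proof.} The set is closed. If $F(z)\in K$, then (a) gives
$c|z|^n\le R<cR^n$, so $|z|<R$. Now (b) gives
$(2R)^{n-2}\delta(z)^2\ge\epsilon>(2R)^{n-2}\epsilon^2$, so
$\delta(z)>\epsilon$. \qed

\medskip
Call a pair $(\phi,r)$ \emph{admissible} if $\phi:D\to\C^m$ is
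holomorphic, $r\in[0,1]$, and
\[
\phi(D)\subset K,\qquad F(\phi(r))=\overline{\phi(0)}.
\]
The pair $(\phi_0,1)$ is admissible.

\begin{claim}\label{Improve}
If $(\phi,r)$ is admissible and $r>0$, then there is an admissible pair
$(\chi,s)$ with $s<r$.
\end{claim}

{\sc Proof.} The map $t\mapsto\overline{\phi(\overline t)}$ is
holomorphic on $D$, takes values in $K$, and equals $F(\phi(r))$ at
$t=0$. As $D$ is simply connected, this map has a holomorphic lift
$\psi:D\to F^{-1}(K)$ with
\begin{equation}\label{Lift}
F(\psi(t))=\overline{\phi(\overline t)},\qquad \psi(0)=\phi(r).
\end{equation}
Setting $t=r$ we find $F(\psi(r))=\overline{\psi(0)}$. For $0<s<r$ put
\begin{equation}\label{Perturb}
\chi(t)=\psi(t)+\frac ts\,\bigl(\psi(r)-\psi(s)\bigr).
\end{equation}
Then $\chi(0)=\psi(0)$ and $\chi(s)=\psi(r)$, so
$F(\chi(s))=\overline{\chi(0)}$. As $s\to r$, the difference $\chi-\psi$
tends to $0$ uniformly on $D$. By Claim \ref{Inside}, $\chi(D)\subset K$
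once $s$ is close enough to $r$. \qed

\medskip
Now take admissible pairs $(\phi_k,r_k)$ with $r_k$ tending to the
infimum $r$ of all possible values. By Montel's theorem a subsequence of
$(\phi_k)$ converges locally uniformly on $D$ to a holomorphic map
$\phi$. Since $K$ is closed and $[0,1]\subset D$, the pair $(\phi,r)$ is
admissible. Claim \ref{Improve} forces $r=0$. Therefore
$z=\phi(0)\in\Omega$ satisfies $F(z)=\overline z$, and Theorem
\ref{MainThm} is proved. \qed

\medskip
{\sc Proof of Corollary \ref{MainCor}.} This is the usual count by the
argument principle, as in \cite{KS}, with a perturbation to avoid
degenerate zeros. Let $p$ be as in Theorem \ref{MainThm}. The map
$h(w)=w-\overline{p(w)}$ is proper and has Jacobian $1-|p'(w)|^2$. It
vanishes at each $z_j$ and has Jacobian $1$ there. By Sard's theorem $h$
has regular values $a$ arbitrarily close to $0$. For such $a$, let $N_+$
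and $N_-$ be the numbers of solutions of $h(w)=a$ with positive and
negative Jacobian, respectively. If $a$ is small, the inverse function
theorem gives $N_+\ge n-1$. The winding number of $h-a$ on a large
circle is $-n$, so $N_+-N_-=-n$. Thus the equation
$\overline{p(w)+\overline a}=w$ has $2N_++n\ge3n-2$ solutions. By the
upper bound of \cite{KS} stated in the introduction, the polynomial
$p+\overline a$ has the required property. \qed

\section{Real Coefficients}\label{RealSec}
Let $l=\lfloor m/2\rfloor$. For $z\in\C^m$, let $z^*$ be obtained from
$\overline z$ by exchanging the coordinates $j$ and $l+j$ for
$1\le j\le l$. The involution $z\mapsto z^*$ is antilinear, commutes
with conjugation, and satisfies $F(z^*)=F(z)^*$. Its fixed set $X$ is
the image of $\R^m$ under a complex linear automorphism of $\C^m$, and
$p_z$ has real coefficients for $z\in X$. Call a map $\phi:D\to\C^m$
\emph{symmetric} if $\phi(\overline t)=\phi(t)^*$ for all $t$.

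\begin{claim}\label{RealStart}
The map $\phi_0$ in Section \ref{MainSec} can be chosen to be symmetric.
\end{claim}

{\sc Proof.} Let $X^+$ be the convex open subset of $X$ on which
$\im z_j>0$ for $1\le j\le l$ and, if $m$ is odd, $z_m>0$. The set
$X^+\cap\Omega$ is obtained from $X^+$ by removing the subspaces
$z_i=z_j$, $1\le i<j\le l$. These have real codimension two, so
$X^+\cap\Omega$ is connected.

Define $u\in X^+$ by $u_1=\cdots=u_l=2+i$, and $u_m=1$ if $m$ is odd.
Then $p_u'(w)=-((w-2)^2+1)^l$ for even $m$, and there is an additional
factor $w-1$ for odd $m$. In both cases
\[
\im p_u(2+i)=\int_0^1\re p_u'(2+iy)\,dy=-\int_0^1(1-y^2)^l\,dy<0.
\]
For odd $m$ we also have $p_u(1)>0$, since $p_u'>0$ on $[0,1)$. Hence
$\overline{F(u)}\in X^+$.

The complement of $F^{-1}(\Omega)$ is the zero set of a non-zero complex
polynomial, so it contains no non-empty open subset of $X$. We can
therefore choose $b\in X\cap F^{-1}(\Omega)$ so close to $u$ that both
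$b$ and $\overline{F(b)}$ lie in $X^+\cap\Omega$. Join them by a
polynomial path in $X^+\cap\Omega$. Its coefficients lie in $X$, so it
extends to a symmetric map $\phi_0$. \qed

\medskip
{\sc Proof of Theorem \ref{RealThm}.} Repeat the argument of Section
\ref{MainSec}, admitting only symmetric maps $\phi$. There is an
admissible pair by Claim \ref{RealStart}, and symmetry is preserved
under limits. It remains to check Claim \ref{Improve}. If $\phi$ is
symmetric and $\psi$ satisfies \eqref{Lift}, then
$t\mapsto\psi(\overline t)^*$ satisfies \eqref{Lift} as well. By
uniqueness of lifts, $\psi$ is symmetric. In particular
$\psi(r)-\psi(s)\in X$, so the map $\chi$ in \eqref{Perturb} is
symmetric too. The resulting solution $z=\phi(0)$ lies in $X$, and so
$p_z$ is real. \qed

\end{document}
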